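\documentclass[10pt]{amsart}

\usepackage{amsmath, amssymb, amsthm}

\newtheorem*{thm}{Theorem}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\theoremstyle{definition}
\newtheorem{define}{Definition}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\pd}{pd}

\begin{document}
\pagestyle{plain}
\title{Regularity of Category $\mathcal{O}$ and Parabolic Half Twists}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Regularity with respect to a tilting module was introduced by H. Ko, V. Mazorchuk, and R. Mrdjen in [KMM] as a generalization of Auslander regularity. Let $P$ be a projective generator of the principal block $\mathcal{O}_0$ of a complex semisimple Lie algebra, and let $Q$ be a generalized tilting module. The block is called \emph{$Q$-regular} if there is an exact sequence
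$$ 0 \rightarrow P \rightarrow Q^0 \rightarrow Q^1 \rightarrow \cdots \rightarrow Q^r \rightarrow 0 $$
such that each $Q^i$ lies in $\add Q$ and has projective dimension at most $i$. For an injective cogenerator $Q$ this is the Auslander condition. It was proved in [KMM] that $\mathcal{O}_0$ is Auslander regular, and also that it is regular with respect to the characteristic tilting module $T$.

Many other generalized tilting modules are supplied by the twisting functors $\top_w$ [AS], [KM] and the shuffling functors $C_w$ [Ir], [MS1]. Each element $w$ of the Weyl group $W$ gives four of them: $\top_w P$, $\top_w T$, $C_w P$, and $C_w T$. Ko, Mazorchuk, and Mrdjen asked for which $w$ the block is regular with respect to these modules. Their positive results concern longest elements of parabolic subgroups in the case of twisting and simple reflections in the case of shuffling. They also asked for the projective dimensions of the indecomposable summands. For twisting, that question goes back to [Ma1]. For shuffling it is the content of Problems 35 and 37 of [KMM], which were expected there to be much harder.

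The longest element of a parabolic subgroup lifts to a half twist in the braid group. Half twists are known to act by perverse equivalences in several related settings [Lo], [HLLY], and their action on Soergel bimodules of type $A$ was studied in [EH]. Those results suggest where regularity should hold, but they do not show where it fails.

In this paper we solve the regularity problem for all four families and in all types. We first extend it to the whole braid group. To a braid $\beta$ and an element $y \in W$ we attach two integers. The first, $p_{\beta}(y)$, is the projective dimension of the twist by $\beta$ of the projective module $P_y$. The second, $g_{\beta}(y)$, is the first homological degree in which the twist of the simple module $L_y$ has homology. One always has $g_{\beta} \leq p_{\beta}$, and regularity amounts to equality. We show that equality is preserved when a braid is multiplied by the half twist of a parabolic subgroup containing it. For the converse we test on the penultimate Kazhdan--Lusztig cell. There $p_{\beta}$ detects which generators occur in a positive braid, while $g_{\beta}$ detects which generators divide it. The induction along the Garside normal form in this step is an adaptation of an idea of C. Brav and H. Thomas [BT], which was also used by L. T. Jensen [J].

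Section 2 collects the facts about twisting, shuffling, and cells that we need, and expresses both kinds of functors through Rouquier complexes. Section 3 introduces $p_{\beta}$ and $g_{\beta}$ and computes them for products of half twists. The two estimates on the penultimate cell are proved in section 4. In section 5 we classify the regular braids and return to the four families.

Let $S$ be the set of simple reflections. For $J \subseteq S$, let $w_J$ be the longest element of $W_J$ and let $\delta_J$ be its positive lift to the braid group. Write $y = y_J d$ with $y_J \in W_J$ and $d$ shortest in $W_J y$. Let $\mathbf{a}$ be Lusztig's function. Our main result is theorem~\ref{main}.

\begin{thm}
A braid $\beta$ satisfies $g_{\beta} = p_{\beta}$ if and only if $\beta = \delta_{J_r} \cdots \delta_{J_1}$ for some chain $J_1 \subseteq \cdots \subseteq J_r \subseteq S$. In that case $p_{\beta}(y) = \sum_{k} \mathbf{a}(w_{J_k} y_{J_k})$.
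\end{thm}

The answer to the regularity problem is a consequence.

\begin{thm}
Let $Q$ be any one of $\top_w P$, $\top_w T$, $C_w P$, $C_w T$. Then $\mathcal{O}_0$ is $Q$-regular if and only if $w = w_J$ for some $J \subseteq S$.
\end{thm}

We also show that Problems 35 and 37 of [KMM] are equivalent to the corresponding problems for twisting, and we compute all of these projective dimensions in the regular cases. For other $w$ we obtain bounds but no formula.

\section{Twisting and Shuffling Functors}

\subsection{Basic Definitions}

Let $\mathfrak{g}$ be a complex semisimple Lie algebra with Cartan subalgebra $\mathfrak{h}$, and set $w_0 = w_S$. For $y \in W$, denote by $L_y$, $\Delta_y$, $\nabla_y$, and $T_y$ the simple, Verma, dual Verma, and indecomposable tilting modules of highest weight $y \cdot 0$. Let $P_y$ be the projective cover of $L_y$, so that $P_e = \Delta_e$. Set $P = \oplus_y P_y$ and $T = \oplus_y T_y$. Let $\theta_y$ be the indecomposable projective functor with $\theta_y P_e \cong P_y$ [BG]. Projective functors are exact, commute with the duality on $\mathcal{O}_0$, and have projective functors as their adjoints.

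We write $D = D^b(\mathcal{O}_0)$. The subcategory of complexes with no cohomology above degree $i$ is $D^{\leq i}$, and $D^{\geq i}$ is defined similarly. A complex is \emph{minimal} if no component of its differential between indecomposable summands is an isomorphism. Each object of $D$ is represented by a minimal bounded complex of projective modules, which is unique up to isomorphism. We say that $P_y$ \emph{occurs in degree $i$} of the object if it is a summand of the $i$th term of that complex.

\begin{define}
\begin{enumerate}
\item Let $Br$ be the braid group of $W$, with generators $\sigma_s$ for $s \in S$, and let $Br^+$ be the monoid of positive braids. For $J \subseteq S$, the $\sigma_s$ with $s \in J$ generate the subgroup $Br_J$ and the submonoid $Br_J^+$.
\item For a reduced expression $w = s_1 \cdots s_l$, let $\sigma_w = \sigma_{s_1} \cdots \sigma_{s_l}$. Let $\delta_J = \sigma_{w_J}$.
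\item A braid is \emph{nested} if it equals $\delta_{J_r} \cdots \delta_{J_1}$ for some $r \geq 0$ and some non-empty subsets $J_1 \subseteq \cdots \subseteq J_r$ of $S$. Repetitions are allowed.
\end{enumerate}
\end{define}

We use the following facts from [BS]. Two positive words give the same braid only if they are connected by braid relations. In particular, the length of a positive braid and the set of generators occurring in it are well defined. Conjugation by $\delta_J$ permutes the generators of $Br_J^+$. A positive braid which is right divisible in $Br^+$ by each $\sigma_s$, $s \in J$, is right divisible by $\delta_J$. For any braid $\beta$, the braid $\delta_S^k \beta$ is positive when $k$ is large.

Let $\top_s$ be the twisting functor for $s$. Let $C_s$ be the shuffling functor, that is, the cokernel of the adjunction morphism $\Id \rightarrow \theta_s$. For a reduced expression $w = s_1 \cdots s_l$, set $\top_w = \top_{s_1} \cdots \top_{s_l}$ and $C_w = C_{s_l} \cdots C_{s_1}$.

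\begin{prop}
\label{known}
\begin{enumerate}
\item The functors $\top_w$ and $C_w$ are right exact and do not depend on the reduced expression. Modules with a Verma flag are acyclic for them. Their left derived functors are autoequivalences of $D$, and $L\top_w \cong L\top_{s_1} \cdots L\top_{s_l}$, $LC_w \cong LC_{s_l} \cdots LC_{s_1}$.
\item The functor $L\top_s$ commutes with projective functors and with every $LC_t$.
\item $\top_s \Delta_e \cong \Delta_s \cong C_s \Delta_e$.
\item If $sy < y$, then $\top_s P_y \cong P_y$ and $\top_s \nabla_y \cong \nabla_{sy}$.
\item If $sy > y$, then $L\top_s L_y \cong L_y[1]$.
\item $\top_{w_0} P_{w_0 y} \cong T_y \cong C_{w_0} P_{y w_0}$.
\end{enumerate}
\end{prop}

\begin{proof}
See [AS] and [KM] for twisting functors, [MS1] for shuffling functors, and [MS2].
\end{proof}

For a braid $\beta = \sigma_{s_1}^{\epsilon_1} \cdots \sigma_{s_l}^{\epsilon_l}$ we thus have autoequivalences of $D$, well defined up to isomorphism:
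$$ \mathbb{T}_{\beta} = (L\top_{s_1})^{\epsilon_1} \cdots (L\top_{s_l})^{\epsilon_l}, \qquad \mathbb{S}_{\beta} = (LC_{s_l})^{\epsilon_l} \cdots (LC_{s_1})^{\epsilon_1}. $$
If $\beta$ is positive, then $\mathbb{T}_{\beta}$ preserves $D^{\leq 0}$. By adjunction, $\mathbb{T}_{\beta}^{-1}$ then preserves $D^{\geq 0}$.

We take the following two results as given. They will be applied to the semisimple parts of the Levi subalgebras of $\mathfrak{g}$.

\begin{theorem}
\label{tilting}
\begin{enumerate}
\item $\pd T_y = \mathbf{a}(y)$ for all $y \in W$.
\item $\mathcal{O}_0$ is $T$-regular.
\end{enumerate}
\end{theorem}

\begin{proof}
The first statement is proved in [Ma2]. The second is the Auslander--Ringel regularity of [KMM].
\end{proof}

\subsection{Rouquier Complexes}

Let $R$ be the algebra of polynomial functions on $\mathfrak{h}^*$, and let $B_y$ be the indecomposable Soergel bimodule for $y$ [So2]. We write tensor products over $R$ as juxtaposition and suppress shifts of the internal grading. Let $F_s$ be the complex $R \rightarrow B_s$ with $B_s$ in degree zero. These complexes are invertible and satisfy the braid relations up to homotopy, so there is a complex $F_{\beta}$ for each braid $\beta$ [Ro].

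By [So1], the projective objects of $\mathcal{O}_0$ form a category equivalent to that of the right $R$-modules $\mathbb{C} \otimes_R B$, where $B$ runs over Soergel bimodules. We get a functor $\pi$ from the bounded homotopy category of Soergel bimodules to $D$ such that
$$ \pi(B_y) \cong P_y, \qquad \pi(X B_y) \cong \theta_y \pi(X), \qquad \pi(X F_{\beta}) \cong \mathbb{S}_{\beta} \pi(X). $$
The last isomorphism holds because $LC_s$ is the cone of $\Id \rightarrow \theta_s$. A homogeneous endomorphism of $B_y$ which is not invertible induces a nilpotent endomorphism of the finite dimensional module $\mathbb{C} \otimes_R B_y$. Hence $\pi$ takes minimal complexes to minimal complexes.

\begin{lemma}
\label{dictionary}
For every braid $\beta$, we have $\mathbb{T}_{\beta} P_y \cong \pi(F_{\beta} B_y)$ and $\mathbb{S}_{\beta} P_y \cong \pi(B_y F_{\beta})$.
\end{lemma}

\begin{proof}
The second isomorphism was just stated. For the first, parts (2) and (3) of proposition~\ref{known} give $(L\top_s)^{\epsilon} \Delta_e \cong (LC_s)^{\epsilon} \Delta_e \cong \pi(F_s^{\epsilon})$ for $\epsilon = \pm 1$. If the claim holds for $\beta$, then
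$$ (L\top_s)^{\epsilon} \mathbb{T}_{\beta} P_y \cong (L\top_s)^{\epsilon} \theta_y \mathbb{S}_{\beta} \Delta_e \cong \theta_y \mathbb{S}_{\beta} \pi(F_s^{\epsilon}) \cong \pi(F_s^{\epsilon} F_{\beta} B_y). $$
Now use induction on the length of a word for the braid.
\end{proof}

\subsection{Cells}

Write $z \geq_R y$ if $B_z$ is a summand of $B_y B$ for some Soergel bimodule $B$, and $z \geq_L y$ if it is a summand of some $B B_y$. These are the Kazhdan--Lusztig preorders, normalized so that $e$ is minimal.

\begin{prop}
\label{cells}
\begin{enumerate}
\item The function $\mathbf{a}$ is weakly increasing for both preorders. If $z \geq_R y$ and $\mathbf{a}(z) = \mathbf{a}(y)$, then $z$ and $y$ lie in the same right cell. We have $\mathbf{a}(e) = 0$ and $\mathbf{a}(s) = 1$ for $s \in S$.
\item Multiplication by $w_0$ on either side reverses both preorders. The function $\mathbf{a}$ is invariant under inversion and under conjugation by $w_0$, and it restricts to the $\mathbf{a}$-function of $W_J$.
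\item If $z \geq_R y$, then $z_J \geq_R y_J$ in $W_J$.
\item If $y$ and $z$ lie in the same right cell, then $L_y$ is a quotient of $\theta L_z$ for some projective functor $\theta$.
\end{enumerate}
\end{prop}

\begin{proof}
Parts (1) and (2) are in [Lu], and part (3) is in [G]. For part (4), let $d$ be the Duflo involution of the cell. For each $x$ in the cell, $\theta_x L_d$ has simple top $L_x$ [Ma2]. Taking $x = z$ and using adjunction, we see that $L_d$ embeds in $\theta_{z^{-1}} L_z$. This module is self-dual, so $L_d$ is also a quotient of it. Therefore $L_y$ is a quotient of $\theta_y \theta_{z^{-1}} L_z$.
\end{proof}

\section{Projective Dimensions and Grades}

\subsection{General Inequalities}

\begin{define}
Let $F$ be a triangulated autoequivalence of $D$, and let $y \in W$.
\begin{enumerate}
\item Let $p_F(y)$ be the largest $i$ such that $\Hom(F P_y, M[i]) \neq 0$ for some $M \in \mathcal{O}_0$. Thus the minimal complex of $F P_y$ begins in degree $-p_F(y)$.
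\item Let the \emph{grade} $g_F(y)$ be the largest $i$ such that $F L_y \in D^{\leq -i}$.
\item For $F = \mathbb{T}_{\beta}$ we write $p_{\beta}$ and $g_{\beta}$. The braid $\beta$ is \emph{regular} if $g_{\beta}(y) = p_{\beta}(y)$ for all $y$.
\end{enumerate}
\end{define}

For a minimal complex $X$ of projective modules, $\Hom(X, L_y[-i]) = \Hom(X^i, L_y)$. We apply this to $F^{-1} P_z$ and obtain
\begin{equation}
\label{occurs}
P_y \text{ occurs in degree } i \text{ of } F^{-1} P_z \iff [H^{-i}(F L_y) : L_z] \neq 0.
\end{equation}
In particular, $g_F(y)$ is the smallest degree in which $P_y$ occurs in $F^{-1} P$.

\begin{lemma}
\label{inequalities}
Let $F$ and $G$ be triangulated autoequivalences of $D$.
\begin{enumerate}
\item If $p_F(z) \leq m$ whenever $P_z$ occurs in $G P_y$, then $p_{FG}(y) \leq p_G(y) + m$.
\item If $g_F(z) \geq m$ for every composition factor $L_z$ of $H^*(G L_y)$, then $g_{FG}(y) \geq g_G(y) + m$.
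\item If $F$ preserves $D^{\leq 0}$, then $p_{FG}(y) \geq p_G(y)$.
\item If $L_z$ is a composition factor of $H^0(G L_y)$, then $g_{FG}(y) \leq p_F(z)$. In particular, $g_F(y) \leq p_F(y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
\begin{enumerate}
\item The object $FG P_y$ is an iterated extension of objects $F P_z[j]$ with $j \leq p_G(y)$ and $p_F(z) \leq m$.
\item The object $FG L_y$ is an iterated extension of objects $F L_z[j]$ with $j \geq g_G(y)$ and $g_F(z) \geq m$.
\item Let $p = p_G(y)$, and choose a module $M$ with $\Hom(G P_y, M[p]) \neq 0$. Then $\Hom(FG P_y, FM[p]) \neq 0$. Since $FM \in D^{\leq 0}$, there is some $j \geq 0$ with $\Hom(FG P_y, H^{-j}(FM)[p+j]) \neq 0$.
\item We have $\Hom(F P_z, FG L_y) = \Hom(P_z, G L_y) \neq 0$. Hence $\Hom(F P_z, H^{-j}(FG L_y)[j]) \neq 0$ for some $j$. This $j$ satisfies $g_{FG}(y) \leq j \leq p_F(z)$. The last assertion is the case $G = \Id$.
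\end{enumerate}
\end{proof}

Next we relate these functions to the definition in the introduction.

\begin{lemma}
\label{criterion}
Let $E$ be a right exact endofunctor of $\mathcal{O}_0$ such that $F = LE$ is an autoequivalence of $D$. Then $\mathcal{O}_0$ is $EP$-regular if and only if $g_F = p_F$.
\end{lemma}

\begin{proof}
The functor $E$ is an equivalence from $\add P$ to $\add EP$, and $F$ is computed on complexes of projective modules by applying $E$ termwise. So the finite coresolutions of $P$ by objects of $\add EP$ are the complexes $EX$, where $X$ is a bounded complex of projective modules in non-negative degrees representing $F^{-1} P$. The minimal complex is one such $X$, because $g_F \geq 0$, and it is a summand of every other one. Now $\pd E P_y = p_F(y)$, and $P_y$ first occurs in the minimal complex in degree $g_F(y)$. Hence $EP$-regularity is equivalent to $p_F \leq g_F$. The opposite inequality always holds.
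\end{proof}

\subsection{Half Twists}

\begin{define}
For $J \subseteq S$ and $y \in W$, let $a_J(y) = \mathbf{a}(w_J y_J)$.
\end{define}

The next proposition is the case of a single half twist, which is treated in [KMM]. We derive it from theorem~\ref{tilting} in the form that we need.

\begin{prop}
\label{halftwist}
$g_{\delta_J} = p_{\delta_J} = a_J$.
\end{prop}

\begin{proof}
The bimodules $B_u$ for $u \in W_J$ and the complexes $F_{\delta_J}^{\pm 1}$ come from those of the semisimple part of the Levi subalgebra by adjoining $W_J$-invariant polynomial variables. This operation preserves minimal complexes. Apply theorem~\ref{tilting}, proposition~\ref{known}(6), and lemmas~\ref{dictionary} and~\ref{criterion} to that Lie algebra. We get two statements for $u \in W_J$:
\begin{enumerate}
\item[(i)] The minimal complex of $F_{\delta_J} B_u$ begins in degree $-\mathbf{a}(w_J u)$.
\item[(ii)] If $B_u$ is a summand in degree $i$ of the minimal complex of $F_{\delta_J}^{-1}$, then $\mathbf{a}(w_J u) \leq i$.
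\end{enumerate}

Let $y = y_J d$. The lengths add, so $B_y$ is a summand of $B_{y_J} B_d$. Thus $F_{\delta_J} B_y$ is a summand of $(F_{\delta_J} B_{y_J}) B_d$, and (i) gives $p_{\delta_J}(y) \leq a_J(y)$.

Suppose that $P_y$ occurs in degree $i$ of $\pi(F_{\delta_J}^{-1} B_z)$. By (ii), $B_y$ is a summand of $B_u B_z$ for some $u \in W_J$ with $\mathbf{a}(w_J u) \leq i$. Then $y_J \geq_R u$ in $W_J$, so $a_J(y) \leq \mathbf{a}(w_J u) \leq i$ by proposition~\ref{cells}. Hence $g_{\delta_J}(y) \geq a_J(y)$. Since $g_{\delta_J} \leq p_{\delta_J}$, all three functions agree.
\end{proof}

In order to multiply half twists, we need to know how $a_K$ behaves under twisting.

\begin{lemma}
\label{monotone}
Let $K \subseteq S$ and $\beta \in Br_K$.
\begin{enumerate}
\item If $P_z$ occurs in $\mathbb{T}_{\beta} P_y$, then $a_K(z) \leq a_K(y)$.
\item If $L_z$ is a composition factor of $H^*(\mathbb{T}_{\beta} L_y)$, then $a_K(z) \geq a_K(y)$.
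\end{enumerate}
\end{lemma}

\begin{proof}
Write $y = y_K d$. In the situation of (1), lemma~\ref{dictionary} shows that $B_z$ is a summand of $B_u B_{y_K} B_d$ for some $u \in W_K$. So it is a summand of $B_v B_d$ for some $v \in W_K$ with $v \geq_L y_K$ in $W_K$. Then $z_K \geq_R v$ in $W_K$, and proposition~\ref{cells} gives
$$ \mathbf{a}(w_K z_K) \leq \mathbf{a}(w_K v) \leq \mathbf{a}(w_K y_K). $$
In the situation of (2), $P_y$ occurs in $\mathbb{T}_{\beta}^{-1} P_z$ by \eqref{occurs}, and we apply (1) to $\beta^{-1}$.
\end{proof}

\begin{prop}
\label{product}
If $\beta \in Br_K$, then
$$ g_{\beta} + a_K \leq g_{\delta_K \beta} \leq p_{\delta_K \beta} \leq p_{\beta} + a_K. $$
In particular, if $\beta$ is regular, then so is $\delta_K \beta$.
\end{prop}

\begin{proof}
Apply parts (1) and (2) of lemma~\ref{inequalities} with $F = \mathbb{T}_{\delta_K}$, $G = \mathbb{T}_{\beta}$, and $m = a_K(y)$. The hypotheses hold by proposition~\ref{halftwist} and lemma~\ref{monotone}.
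\end{proof}

\begin{corollary}
\label{nested}
A nested braid $\beta = \delta_{J_r} \cdots \delta_{J_1}$ is regular, and $p_{\beta} = a_{J_1} + \cdots + a_{J_r}$.
\end{corollary}

\begin{proof}
Use induction on $r$, noting that $\delta_{J_{r-1}} \cdots \delta_{J_1} \in Br_{J_r}$.
\end{proof}

\section{The Penultimate Cell}

\begin{define}
Let $\mathcal{J}$ be the set of $z \in W$ with $a_S(z) = \mathbf{a}(w_0 z) = 1$.
\end{define}

When $\mathfrak{g}$ is simple, $\mathcal{J}$ is the two-sided cell just below $\{ w_0 \}$. Our test elements will be the elements $t w_0$ for $t \in S$.

\begin{lemma}
\label{penultimate}
\begin{enumerate}
\item For $t \in S$, the value $a_J(t w_0)$ is $1$ if $t \in J$ and $0$ otherwise. In particular, $t w_0 \in \mathcal{J}$.
\item If $z \in \mathcal{J}$, then $a_J(z) \leq 1$ for all $J$.
\item If $z \in \mathcal{J}$, then $tz > z$ for some $t \in S$. For any such $t$, the elements $z$ and $t w_0$ lie in the same right cell.
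\end{enumerate}
\end{lemma}

\begin{proof}
\begin{enumerate}
\item If $t \in J$, then $(t w_0)_J = t w_J$, and $w_J t w_J$ is a simple reflection. If $t \notin J$, then $s t w_0 < t w_0$ for all $s \in J$, so $(t w_0)_J = w_J$.
\item We have $\delta_S = \gamma \delta_J$ with $\gamma$ positive. So $a_J \leq a_S$ by lemma~\ref{inequalities}(3) and proposition~\ref{halftwist}.
\item Such a $t$ exists because $z \neq w_0$. It is a left descent of $z w_0$, so $z w_0 \geq_R t$. Both of these elements have $\mathbf{a}$-value $1$, so they lie in one right cell. Now multiply by $w_0$ on the right.
\end{enumerate}
\end{proof}

\subsection{A Lower Bound for the Projective Dimension}

For the rest of this section we fix a nested braid $\delta = \delta_{K_m} \cdots \delta_{K_1}$ and a braid $\gamma \in Br_{K_1}^+$. We allow $m = 0$, in which case $\gamma$ is an arbitrary positive braid.

\begin{prop}
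\label{lower}
If $\sigma_t$ occurs in $\gamma$, then $p_{\delta \gamma}(t w_0) \geq m + 1$.
\end{prop}

\begin{proof}
Write $\gamma = \gamma_2 \sigma_t \gamma_1$, where $\gamma_1$ and $\gamma_2$ are positive and $\sigma_t$ does not occur in $\gamma_1$. Every $s \neq t$ satisfies $s t w_0 < t w_0$, so $\mathbb{T}_{\gamma_1} P_{t w_0} \cong P_{t w_0}$. Conjugation by $\delta_{K_i}$ preserves $Br_{K_i}^+$ and the sets $K_i$ increase, so $\gamma_3 = \delta \gamma_2 \delta^{-1}$ is positive. Since $\delta \gamma = \gamma_3 \delta \sigma_t \gamma_1$, lemma~\ref{inequalities}(3) gives
$$ p_{\delta \gamma}(t w_0) \geq p_{\delta \sigma_t \gamma_1}(t w_0) = p_{\delta \sigma_t}(t w_0). $$
The braid $\delta \sigma_t = \delta \delta_{\{t\}}$ is nested, and each of its $m+1$ subsets contains $t$. By corollary~\ref{nested} and lemma~\ref{penultimate}(1), the right hand side equals $m+1$.
\end{proof}

\subsection{An Upper Bound for the Grade}

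We first consider one factor of the normal form.

\begin{lemma}
\label{step}
Let $z \in \mathcal{J}$, $t \in S$, and $w \in W$ satisfy $tz > z$ and $wt > w$. Then there are $z' \in \mathcal{J}$ and $t' \in S$ such that $L_{z'}$ is a quotient of $\top_w L_z$, $t'z' > z'$, and $t'w > w$.
\end{lemma}

\begin{proof}
Consider the short exact sequence
$$ 0 \rightarrow L_{t w_0} \rightarrow \nabla_{t w_0} \rightarrow \nabla_{w_0} \rightarrow 0. $$
Since $wt > w$, we have $\ell(w t w_0) = \ell(t w_0) - \ell(w)$. Right exactness and proposition~\ref{known}(4) give an exact sequence
$$ \top_w L_{t w_0} \rightarrow \nabla_{w t w_0} \rightarrow \nabla_{w w_0} \rightarrow 0. $$
The two dual Verma modules are not isomorphic, so $\top_w L_{t w_0} \neq 0$. By lemma~\ref{penultimate}(3) and proposition~\ref{cells}(4), there is a surjection $\theta L_z \rightarrow L_{t w_0}$ for some projective functor $\theta$. Hence $\theta \top_w L_z \cong \top_w \theta L_z$ is non-zero, and so is $\top_w L_z$.

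Let $L_{z'}$ be any simple quotient of $\top_w L_z$. Then
\begin{equation}
\label{nonzero}
\Hom(L_z, \mathbb{T}_{\sigma_w}^{-1} L_{z'}) \cong \Hom(\mathbb{T}_{\sigma_w} L_z, L_{z'}) \neq 0.
\end{equation}
Since $\mathbb{T}_{\sigma_w}^{-1} L_{z'} \in D^{\geq 0}$, the module $L_z$ embeds in $H^0(\mathbb{T}_{\sigma_w}^{-1} L_{z'})$. Apply lemma~\ref{monotone}(2) with $K = S$ to both $\sigma_w$ and $\sigma_w^{-1}$. We get $a_S(z') = a_S(z)$, so $z' \in \mathcal{J}$.

Choose $t' \in S$ with $t'z' > z'$, and suppose that $t'w < w$. Then $\mathbb{T}_{\sigma_w} L_z \cong L\top_{t'} X$, where $X = L\top_{t'w} L_z \in D^{\leq 0}$. By proposition~\ref{known}(5),
$$ \Hom(\mathbb{T}_{\sigma_w} L_z, L_{z'}) \cong \Hom(X, L_{z'}[-1]) = 0. $$
This contradicts \eqref{nonzero}. Therefore $t'w > w$.
\end{proof}

\begin{prop}
\label{upper}
If $\gamma$ is not right divisible by $\sigma_t$ in $Br^+$, then $g_{\delta \gamma}(t w_0) \leq m$.
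\end{prop}

\begin{proof}
Write $\gamma = \sigma_{w_r} \cdots \sigma_{w_1}$ with $w_i \in W$. If some $s \in S$ satisfies $w_{i+1} s < w_{i+1}$ and $s w_i > w_i$, we may replace the pair $(w_{i+1}, w_i)$ by $(w_{i+1} s, s w_i)$. This lowers $\sum_i i \, \ell(w_i)$. After finitely many such moves the factorization has the property
\begin{equation}
\label{normal}
s w_i > w_i \ \Longrightarrow \ w_{i+1} s > w_{i+1} \qquad (s \in S, \ 1 \leq i < r).
\end{equation}
The hypothesis on $\gamma$ gives $w_1 t > w_1$.

Set $z_0 = t w_0$ and $t_0 = t$. Suppose that for some $i < r$ we have $z_i \in \mathcal{J}$ and $t_i \in S$ with $t_i z_i > z_i$ and $w_{i+1} t_i > w_{i+1}$. Lemma~\ref{step} provides a quotient $L_{z_{i+1}}$ of $\top_{w_{i+1}} L_{z_i}$ with $z_{i+1} \in \mathcal{J}$. It also provides $t_{i+1} \in S$ with $t_{i+1} z_{i+1} > z_{i+1}$ and $t_{i+1} w_{i+1} > w_{i+1}$. By \eqref{normal}, the construction continues until we reach $z_r$.

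The functors $\top_{w_i}$ are right exact, so $L_{z_r}$ is a quotient of
$$ \top_{w_r} \cdots \top_{w_1} L_{t w_0} \cong H^0(\mathbb{T}_{\gamma} L_{t w_0}). $$
Now lemma~\ref{inequalities}(4), corollary~\ref{nested}, and lemma~\ref{penultimate}(2) give
$$ g_{\delta \gamma}(t w_0) \leq p_{\delta}(z_r) = a_{K_1}(z_r) + \cdots + a_{K_m}(z_r) \leq m. $$
\end{proof}

\section{Regularity}

We can now classify the regular braids.

\begin{theorem}
\label{main}
A braid is regular if and only if it is nested. For a nested braid $\beta = \delta_{J_r} \cdots \delta_{J_1}$ and $y \in W$,
$$ g_{\beta}(y) = p_{\beta}(y) = \sum_{k=1}^r \mathbf{a}(w_{J_k} y_{J_k}). $$
\end{theorem}

\begin{proof}
By corollary~\ref{nested}, it remains to show that a regular braid $\beta$ is nested.

First suppose that $\beta$ is positive. Consider factorizations $\beta = \delta \gamma$ as in section 4, with $\delta = \delta_{K_m} \cdots \delta_{K_1}$ nested and $\gamma \in Br_{K_1}^+$. There is one with $m = 0$, and $m$ is at most the length of $\beta$. Choose one with $m$ maximal.

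Assume that $\gamma \neq 1$, and let $K$ be the set of $t$ such that $\sigma_t$ occurs in $\gamma$. Suppose that $\gamma$ is right divisible by $\sigma_t$ for all $t \in K$. Then $\gamma = \gamma' \delta_K = \delta_K \gamma''$ with $\gamma', \gamma'' \in Br_K^+$, which contradicts the maximality of $m$. So some $\sigma_t$ occurs in $\gamma$ without dividing it on the right. Propositions~\ref{lower} and~\ref{upper} give
$$ g_{\beta}(t w_0) \leq m < m+1 \leq p_{\beta}(t w_0), $$
which contradicts regularity. Hence $\gamma = 1$ and $\beta$ is nested.

Now suppose that $\beta$ is not positive. Let $k \geq 1$ be minimal such that $\delta_S^k \beta$ is positive. This braid is regular by proposition~\ref{product}, so it is nested by the first case. By the minimality of $k$, none of its subsets equals $S$. They form a chain, so some $t \in S$ lies in none of them. Corollary~\ref{nested}, lemma~\ref{penultimate}(1), and proposition~\ref{product} give
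$$ 0 = g_{\delta_S^k \beta}(t w_0) \geq g_{\beta}(t w_0) + k. $$
Thus $g_{\beta}(t w_0) < 0$. On the other hand, $P_{w_0}$ is a summand of $\theta_{w_0} P_{t w_0}$. So $P_{w_0} \cong \mathbb{T}_{\beta} P_{w_0}$ is a summand of $\theta_{w_0} \mathbb{T}_{\beta} P_{t w_0}$. Therefore the minimal complex of $\mathbb{T}_{\beta} P_{t w_0}$ cannot lie in strictly positive degrees, and $p_{\beta}(t w_0) \geq 0$. This again contradicts regularity.
\end{proof}

\subsection{Shuffling}

Let $\overline{\beta}$ denote the braid obtained by reading a word for $\beta$ backwards.

\begin{prop}
\label{symmetry}
For $F = \mathbb{S}_{\beta}$, we have $p_F(y) = p_{\overline{\beta}}(y^{-1})$ and $g_F(y) = g_{\overline{\beta}}(y^{-1})$.
\end{prop}

\begin{proof}
Interchanging the left and right actions of $R$ is an autoequivalence of the category of Soergel bimodules. It reverses tensor products, fixes each $F_s$, and sends $B_y$ to $B_{y^{-1}}$. So it takes the minimal complex of $B_z F_{\beta}^{\pm 1}$ to the minimal complex of $F_{\overline{\beta}}^{\pm 1} B_{z^{-1}}$. Recall that $\pi$ preserves minimal complexes. By lemma~\ref{dictionary}, $P_y$ occurs in degree $i$ of $\mathbb{S}_{\beta}^{\pm 1} P_z$ if and only if $P_{y^{-1}}$ occurs in degree $i$ of $\mathbb{T}_{\overline{\beta}}^{\pm 1} P_{z^{-1}}$. The exponent $1$ gives the statement about $p$, and the exponent $-1$ gives the statement about $g$.
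\end{proof}

\subsection{The Four Families}

By proposition~\ref{known}, the modules $\top_w P$, $\top_w T$, $C_w P$, $C_w T$ have the form $EP$ for the right exact functors $E = \top_w$, $\top_w \top_{w_0}$, $C_w$, $C_w C_{w_0}$. Tilting modules have Verma flags, so the derived functors $LE$ are respectively
\begin{equation}
\label{four}
\mathbb{T}_{\sigma_w}, \qquad \mathbb{T}_{\sigma_w \delta_S}, \qquad \mathbb{S}_{\sigma_w}, \qquad \mathbb{S}_{\delta_S \sigma_w}.
\end{equation}

\begin{theorem}
\label{families}
For $w \in W$, the following are equivalent:
\begin{enumerate}
\item $w = w_J$ for some $J \subseteq S$.
\item $\mathcal{O}_0$ is $\top_w P$-regular.
\item $\mathcal{O}_0$ is $\top_w T$-regular.
\item $\mathcal{O}_0$ is $C_w P$-regular.
\item $\mathcal{O}_0$ is $C_w T$-regular.
\end{enumerate}
\end{theorem}

\begin{proof}
By lemma~\ref{criterion}, theorem~\ref{main}, and proposition~\ref{symmetry}, conditions (2) through (5) say respectively that $\sigma_w$, $\sigma_w \delta_S$, $\sigma_{w^{-1}}$, and $\sigma_{w^{-1}} \delta_S$ are nested. Condition (1) is unchanged when $w$ is inverted or conjugated by $w_0$. So it is enough to treat the first two braids.

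A nested braid with $r \geq 2$ factors has a positive word containing $\sigma_s^2$. Indeed, for $s \in J_1$ we may take a word for $\delta_{J_2}$ ending in $\sigma_s$ and a word for $\delta_{J_1}$ beginning with $\sigma_s$. Every positive word for $\sigma_w$ is a reduced expression. Hence $\sigma_w$ is nested if and only if (1) holds.

Next, $\sigma_w \delta_S = \delta_S \sigma_{w'}$ with $w' = w_0 w w_0$. Every generator occurs in this braid, so if it is nested, then its largest subset is $S$. Cancelling $\delta_S$, we see that it is nested if and only if $\sigma_{w'}$ is nested. By the previous paragraph this is equivalent to (1).
\end{proof}

\subsection{Projective Dimensions}

The first part of the following corollary identifies Problems 35 and 37 of [KMM] with their twisted versions. The rest computes the projective dimensions in all the cases of theorem~\ref{families}.

\begin{corollary}
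Let $x, y \in W$ and $J \subseteq S$.
\begin{enumerate}
\item $\pd C_x P_y = \pd \top_{x^{-1}} P_{y^{-1}}$ and $\pd C_x T_y = \pd \top_{x^{-1}} T_{y^{-1}}$.
\item $\pd \top_{w_J} P_y = \pd C_{w_J} P_{y^{-1}} = \mathbf{a}(w_J y_J)$.
\item $\pd \top_{w_J} T_y = \pd C_{w_J} T_{y^{-1}} = \mathbf{a}(y) + \mathbf{a}(y_J)$.
\end{enumerate}
\end{corollary}

\begin{proof}
Part (1) follows from \eqref{four} and proposition~\ref{symmetry}, since $T_y \cong C_{w_0} P_{y w_0}$ and $T_{y^{-1}} \cong \top_{w_0} P_{(y w_0)^{-1}}$. Part (2) follows from (1) and proposition~\ref{halftwist}.

For (3), let $J' = w_0 J w_0$, so that $\delta_J \delta_S = \delta_S \delta_{J'}$. By theorem~\ref{main},
$$ \pd \top_{w_J} T_y = p_{\delta_S \delta_{J'}}(w_0 y) = \mathbf{a}(y) + a_{J'}(w_0 y). $$
Conjugation by $w_0$ gives $a_{J'}(w_0 y) = a_J(y w_0)$. If $y = y_J d$, then $d w_0$ is longest in its coset, so $(y w_0)_J = y_J w_J$. Thus $a_J(y w_0) = \mathbf{a}(w_J y_J w_J) = \mathbf{a}(y_J)$.
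\end{proof}

\begin{remark}
For an arbitrary $x \in W$, let $J$ be its right descent set and let $K$ be the set of simple reflections occurring in it. Then $\delta_J$ is a right divisor of $\sigma_x$, and $\sigma_x$ is a right divisor of $\delta_K$. Lemma~\ref{inequalities}(3) gives
$$ \mathbf{a}(w_J y_J) \leq \pd \top_x P_y \leq \mathbf{a}(w_K y_K), \qquad \mathbf{a}(y_J) \leq \pd \top_x T_y - \mathbf{a}(y) \leq \mathbf{a}(y_K). $$
The regular cases are exactly those with $J = K$. We do not have a general formula when $J \neq K$.
\end{remark}

\end{document}
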